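\documentclass[12pt,a4paper]{amsart}
\usepackage{amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\rn{\mathbb R^n}
\def\haus{\mathcal H}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\ue{\mathbf u}
\def\cof{\operatorname{cof}}
\def\div{\operatorname{div}}
\def\Deg{\operatorname{Deg}}
\def\Det{\operatorname{Det}}
\def\spt{\operatorname{spt}}
\def\topi{\operatorname{im}_T}
\def\INV{\mathrm{(INV)}}
\def\N{\mathrm{(N)}}
\def\dx{\,dx}
\def\dy{\,dy}

\begin{document}

\title[Weak limits of homeomorphisms: a short proof]{Weak limits of homeomorphisms in $W^{1,n-1}$: a short proof of invertibility and lower semicontinuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a weak $W^{1,n-1}$ limit of homeomorphisms $f_m$ between two bounded domains in $\rn$, with positive Jacobians and bounded energies $\int(|Df_m|^{n-1}+A(|\cof Df_m|)+\varphi(J_{f_m}))$. Under growth conditions on $A$ and $\varphi$, Dole\v zalov\'a, Hencl and Molchanova proved that $f$ satisfies the $\INV$ and $\N$ conditions, that the limit of $f_m^{-1}$ inverts $f$ a.e., and that the energy is lower semicontinuous. We give a short proof which uses only the Brouwer degree and textbook analysis, and which needs no assumptions on the boundary.
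\end{abstract}

\maketitle

\section{Introduction}

Matter does not interpenetrate, so a deformation $f\colon\Omega\to\rn$ of an elastic body should be invertible in some sense. For the direct method of Ball \cite{Ball} to apply, this property has to survive weak convergence. M\"uller and Spector \cite{MS} achieved this in $W^{1,p}$, $p>n-1$, with their $\INV$ condition, which asks that almost every sphere keep its interior and its exterior apart after the deformation. Conti and De Lellis \cite{CDL} extended the condition to the borderline case $p=n-1$, $n=3$. They also showed that there it can fail for a weak limit of homeomorphisms.

Dole\v zalov\'a, Hencl and Molchanova \cite{DHMo} recovered it for the energy
$$
\F(f)=\int_\Omega\bigl(|Df|^{n-1}+A(|\cof Df|)+\varphi(J_f)\bigr)\dx ,
$$
where
\begin{gather}
A(|\cdot|)\text{ is positive and convex, and }\lim_{t\to\infty}A(t)/t=\infty,\label{A}\\
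\varphi\text{ is positive and convex on }(0,\infty)\text{, and }\lim_{t\to0+}\varphi(t)=\infty.\label{phi}
\end{gather}
We set $\varphi=\infty$ on $(-\infty,0]$. A part of their result also requires
\begin{equation}\label{phi2}
\lim_{t\to\infty}\varphi(t)/t=\infty .
\end{equation}
Our aim is a short proof of their main theorem \cite[Theorem 1.2]{DHMo}, in the following slightly stronger form.

\begin{thm}\label{main}
Let $n\ge3$, let $\Omega,\Omega'\subset\rn$ be bounded domains, and assume \eqref{A} and \eqref{phi}. Suppose that $f_m\in W^{1,n-1}(\Omega,\rn)$ are homeomorphisms of $\Omega$ onto $\Omega'$ with $J_{f_m}>0$ a.e., that $\sup_m\F(f_m)<\infty$, and that $f_m\rightharpoonup f$ in $W^{1,n-1}(\Omega,\rn)$. Then $f$ satisfies $\INV$. A subsequence of $f_m^{-1}$ converges weakly in $W^{1,1}(\Omega',\rn)$, and every such limit $h$ satisfies
\begin{equation}\label{left}
h(f(x))=x\quad\text{for a.e. }x\in\Omega .
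\end{equation}

If moreover \eqref{phi2} holds and all $f_m$ satisfy the Lusin $\N$ condition, then
\begin{equation}\label{right}
f(h(y))=y\quad\text{for a.e. }y\in\Omega',
\end{equation}
$f$ satisfies $\N$, $\Det Df=J_f$, and $J_f>0$ a.e. In this case all minors of $Df_m$ converge weakly in $L^1(\Omega)$ to those of $Df$, and
\begin{equation}\label{lsc}
\F(f)\le\liminf_{m\to\infty}\F(f_m).
\end{equation}
\end{thm}

In \cite{DHMo} the $f_m$ are homeomorphisms of the closures which agree on $\partial\Omega$. Of this we use only that the domain $\Omega'=f_m(\Omega)$ does not depend on $m$. We also drop the hypothesis $|\partial\Omega'|=0$ and, in the first part, the $\N$ condition for $f_m$.

The $\N$ condition says that null sets have null images. For the limit $f$, which is defined only a.e., we understand it exactly as in \cite{DHMo}: the image of $E$ is the geometrical image $f(E\cap\Omega_d)$, where $\Omega_d$ is the set of points of approximate differentiability. Some such convention is necessary, since by \cite[Theorem 1.3]{CDH} even a continuous representative of $f$ may map a null set onto a set of positive measure. With this convention $\N$ comes for free. The substantial fact behind it, obtained in \cite{DHMo} and reproved here, is $\Det Df=J_f$.

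Our lemmata also give the new part of \cite[Theorem 1.1]{DHMo}, which concerns
$$
\G(f)=\int_\Omega\Bigl(|Df|^{n-1}+\varphi(J_f)+\Bigl(\frac{|Df|^n}{J_f}\Bigr)^{\frac1{n-1}}\Bigr)\dx .
$$
The $\INV$ condition in that theorem is quoted there from \cite{DHM}. We neither use nor reprove it.

\begin{thm}\label{main2}
Let $n\ge3$, let $\Omega,\Omega'\subset\rn$ be bounded domains, and assume \eqref{phi} and \eqref{phi2}. Suppose that $f_m\in W^{1,n-1}(\Omega,\rn)$ are homeomorphisms of $\Omega$ onto $\Omega'$ satisfying $\N$ and $J_{f_m}>0$ a.e., that $\sup_m\G(f_m)<\infty$, and that $f_m\rightharpoonup f$ in $W^{1,n-1}(\Omega,\rn)$. Then $f$ satisfies $\N$ and $\G(f)\le\liminf_m\G(f_m)$. A subsequence of $f_m^{-1}$ converges weakly-$*$ in $BV(\Omega',\rn)$, and every such limit $h$ satisfies \eqref{left} and \eqref{right}.
\end{thm}

We now describe the earlier proofs. In \cite{DHMo} the $\INV$ condition is shown by contradiction. A sphere is covered by small caps, the mappings are replaced there by minimizers of the tangential Dirichlet integral, and the resulting ``bubbles'' are counted and estimated by the isoperimetric inequality. The other claims are then derived from $\INV$ with the theory of \cite{CDL}. As noted in \cite{DHMo}, most of Theorem \ref{main} had been obtained before by Henao and Mora-Corral \cite[Theorem 5.5, Proposition 8.4, Theorem 8.5]{HMC}, within their more general theory of surface energy. Later, Kalayanamit \cite{K} and Campbell, Dole\v zalov\'a and Hencl \cite{CDH} proved lower semicontinuity without the cofactor term, the latter even for some $p<n-1$. Their arguments are brief but rest on substantial theorems: \cite{K} on \cite{HMC10,HMC,HO}, and \cite{CDH} on the linking number results of \cite{BHZ,HO}. Our proof of Theorem \ref{main} uses none of these tools.

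The idea is to start with the inverse, which comes last in \cite{DHMo}. A homeomorphism $g\in W^{1,n-1}$ with orientation $\sigma=\pm1$ satisfies
\begin{equation}\label{key}
\sigma\int_{\Omega'}\eta(g^{-1}(y))\div\ue(y)\dy=-\int_\Omega\ue(g(x))\cdot\cof Dg(x)\nabla\eta(x)\dx
\end{equation}
for test functions $\eta$ and smooth vector fields $\ue$. This identity makes the sequence $f_m^{-1}$ compact, and Egorov's theorem shows that its limit $h$ inverts $f$. Since no Jacobian appears in \eqref{key}, it passes to the limit. For radial $\eta$ the limit identity says that the topological image of a ball $B$ is $h^{-1}(B)$, and this is the $\INV$ condition. A blow-up of the same identity finds the weak limit of the Jacobians.

The individual ingredients have predecessors, and our contribution is the short route through them. Formula \eqref{key} is an integrated version of the degree formula \cite[Proposition 2.1]{MS}. Under $\N$ it becomes the divergence identity of \cite{M88,GMS,MQY}, known for homeomorphisms from \cite[Theorem 5.5]{HMC}. The $BV$ regularity in Corollary \ref{bv} is due to Cs\"ornyei, Hencl and Mal\'y \cite{CHM}, and compactness of inverses is exploited in \cite{BHMR,DHMo}. The $\INV$ condition is deduced from the divergence identity and injectivity in \cite{BHMC,K}. Lemma \ref{inverse} adapts an argument with upper limits of sets from \cite{DHMo,CDH}, and Lemma \ref{blow} is a variant of M\"uller's blow-up proof of $\Det=\det$ \cite{M90} (see also \cite{DLG}).

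Section \ref{prelim} collects the standard facts that we use and proves \eqref{key}. The first part of Theorem \ref{main} is proved in Section \ref{secinv}. The second part and Theorem \ref{main2} are proved in Section \ref{secrest}.

\section{Preliminaries}\label{prelim}

Throughout, $\Omega,\Omega'\subset\rn$ are bounded domains.

\subsection{Weak convergence}
We use the following textbook facts.
\begin{enumerate}
\item[(F1)] If $\sup_m\int_\Omega\Theta(|v_m|)<\infty$ for some superlinear $\Theta\ge0$, then $v_m$ is bounded and equiintegrable in $L^1$. A bounded equiintegrable sequence has a weakly convergent subsequence in $L^1$.
\item[(F2)] Let $v_m\rightharpoonup v$ in $L^1$. If $w_m$ are uniformly bounded and $w_m\to w$ a.e., then $\int v_mw_m\to\int vw$. If $W$ is convex and lower semicontinuous with values in $[0,\infty]$, then $\int W(v)\le\liminf_m\int W(v_m)$.
\item[(F3)] A bounded sequence in $BV$ has a subsequence which converges in $L^1_{\rm loc}$ and a.e.\ \cite[Theorem 3.23]{AFP}.
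\item[(F4)] If $f_m\rightharpoonup f$ in $W^{1,n-1}$, then the minors of $Df_m$ of order at most $n-1$ converge to those of $Df$ as distributions \cite[Theorem 8.20]{Dac}.
\end{enumerate}

\subsection{Change of variables and limits of inverses}\label{secarea}
A mapping $g\in W^{1,1}(\Omega,\rn)$ is approximately differentiable on a set $\Omega_d$ of full measure, and its approximate differential equals $Dg$ a.e. The set $\Omega_d$ is a countable union of sets on which $g$ is Lipschitz, and
\begin{equation}\label{area}
|g(S)|=\int_S|J_g|\dx\quad\text{if $S\subset\Omega_d$ is measurable and $g|_S$ is one-to-one}
\end{equation}
(see \cite[Theorem 3.83]{AFP} and \cite[Theorems 3.1.8 and 3.2.3]{Fe}). So a homeomorphism $g$ of $\Omega$ onto $\Omega'$ satisfies $\int_S|J_g|\le|g(S)|$ for all Borel sets $S\subset\Omega$. If it satisfies $\N$, then equality holds, and thus
\begin{equation}\label{change}
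\int_\Omega\psi\,|J_g|\dx=\int_{\Omega'}\psi\circ g^{-1}\dy\quad\text{for all bounded Borel }\psi .
\end{equation}

We say that homeomorphisms $g_m$ satisfy $\N$ \emph{uniformly} if $\sup_m|g_m(S)|\to0$ as $|S|\to0$, where $S$ runs over Borel sets.

\begin{lemma}\label{small}
Assume \eqref{phi}. Let $f_m\in W^{1,1}(\Omega,\rn)$ be homeomorphisms of $\Omega$ onto $\Omega'$ with $M:=\sup_m\int_\Omega\varphi(J_{f_m})<\infty$. Then $f_m^{-1}$ satisfy $\N$ uniformly. If \eqref{phi2} holds and each $f_m$ satisfies $\N$, then $f_m$ satisfy $\N$ uniformly as well.
\end{lemma}

\begin{proof}
For a Borel set $E\subset\Omega'$ and $\delta>0$ we have
$$
|f_m^{-1}(E)|\le|\{J_{f_m}<\delta\}|+\frac1\delta\int_{f_m^{-1}(E)}J_{f_m}\dx\le\frac{M}{\inf_{(0,\delta)}\varphi}+\frac{|E|}\delta .
$$
Let $|E|\to0$ and then $\delta\to0$. The second claim follows from $|f_m(S)|=\int_SJ_{f_m}$ and (F1).
\end{proof}

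\begin{lemma}\label{inverse}
Let $f_m$ be homeomorphisms of $\Omega$ onto $\Omega'$ whose inverses $h_m$ satisfy $\N$ uniformly. Suppose that $f_m\to f$ a.e.\ in $\Omega$ and $h_m\to h$ a.e.\ in $\Omega'$. Then for every null set $Z\subset\rn$,
\begin{equation}\label{leftZ}
f(x)\in\Omega'\setminus Z\quad\text{and}\quad h(f(x))=x\qquad\text{for a.e. }x\in\Omega .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varepsilon>0$. By Egorov's theorem, $h_m\to h$ uniformly on a compact set $K\subset\Omega'\setminus Z$ which is so large that $|h_m(\Omega'\setminus K)|<\varepsilon$ for all $m$. In particular, $h|_K$ is continuous. By Fatou's lemma, the points that lie in $h_m(\Omega'\setminus K)$ for all large $m$ form a set of measure at most $\varepsilon$. For a.e.\ other $x\in\Omega$ we have $f_m(x)\to f(x)$, and $f_m(x)\in K$ for infinitely many $m$. Hence $f(x)\in K$, and along these indices $x=h_m(f_m(x))\to h(f(x))$. As $\varepsilon$ is arbitrary, \eqref{leftZ} follows.
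\end{proof}

\subsection{Degree for continuous mappings}
Let $U\subset\subset\Omega$ be open. We need three classical properties of the Brouwer degree (see \cite{FG}). If continuous mappings $g_k$ converge to $g$ uniformly on $\overline U$ and $y\notin g(\partial U)$, then $\deg(g_k,U,y)=\deg(g,U,y)$ for large $k$. A homeomorphism $g$ of $\Omega$ has an \emph{orientation} $\sigma\in\{1,-1\}$, independent of $U$, such that $\deg(g,U,\cdot)=\sigma\chi_{g(U)}$ outside $g(\partial U)$. Finally, if $g$, $\partial U$ and $\ue\colon\rn\to\rn$ are smooth and $\nu$ is the outer normal, then
\begin{equation}\label{smooth}
\begin{aligned}
\int_{\rn}\deg(g,U,y)\div\ue(y)\dy&=\int_U(\div\ue)(g)\,J_g\dx\\
&=\int_{\partial U}\ue(g)\cdot(\cof Dg)\nu\,d\haus^{n-1},
\end{aligned}
\end{equation}
the last step because the rows of $\cof Dg$ are divergence free.

\begin{lemma}\label{identity}
Let $g\in W^{1,n-1}(\Omega,\rn)$ be a homeomorphism of $\Omega$ onto $\Omega'$ with orientation $\sigma$. Then \eqref{key} holds for all $\eta\in C_c^\infty(\Omega)$ and $\ue\in C^\infty(\rn,\rn)$.
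\end{lemma}

\begin{proof}
By linearity we may assume $\eta\ge0$. Put $U_t=\{\eta>t\}$ for $t>0$. On $\spt\eta$, the mollifications $g_k$ of $g$ converge to $g$ uniformly, and $\cof Dg_k\to\cof Dg$ in $L^1$. After passing to a subsequence, a.e.\ $t>0$ has the following properties:
\begin{itemize}
\item $\partial U_t=\{\eta=t\}$ is smooth, by Sard's theorem;
\item $\cof Dg_k\to\cof Dg$ in $L^1(\partial U_t)$, by the coarea formula;
\item $|g(\partial U_t)|=0$, because these compact sets are pairwise disjoint.
\end{itemize}
Fix such a $t$ and let $d_k=\deg(g_k,U_t,\cdot)$. Then $d_k\to\sigma\chi_{g(U_t)}$ a.e. The functions $d_k$ vanish outside a fixed ball, and $|Dd_k|(\rn)\le\int_{\partial U_t}|\cof Dg_k|\,d\haus^{n-1}$ by \eqref{smooth}. By the Poincar\'e inequality they are bounded in $BV(\rn)$, so by (F3) the convergence holds also in $L^1(\rn)$. Letting $k\to\infty$ in \eqref{smooth} for $g_k$, we get
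$$
\sigma\int_{g(U_t)}\div\ue\dy=\int_{\{\eta=t\}}\ue(g)\cdot(\cof Dg)\nu\,d\haus^{n-1},\qquad\nu=-\frac{\nabla\eta}{|\nabla\eta|}.
$$
Now integrate over $t>0$, using $\int_0^\infty\chi_{g(U_t)}(y)\,dt=\eta(g^{-1}(y))$ on the left and the coarea formula on the right.
\end{proof}

\begin{cor}\label{bv}
For $g$ as in Lemma \ref{identity} we have $g^{-1}\in BV(\Omega',\rn)$ and
$$
|Dg^{-1}|(E)\le n\int_{g^{-1}(E)}|\cof Dg|\dx\quad\text{for all Borel sets }E\subset\Omega'.
$$
\end{cor}

\begin{proof}
Given $\ue\in C_c^\infty(\Omega',\rn)$, choose $\eta$ equal to $x_i$ near the compact set $g^{-1}(\spt\ue)$. Then \eqref{key} says that the distributional gradient of the $i$-th coordinate of $g^{-1}$ is the measure $E\mapsto\sigma\int_{g^{-1}(E)}(\cof Dg)e_i\dx$.
\end{proof}

\subsection{$\INV$ condition}
We recall the definitions from \cite{CDL,DHMo}. Let $f\in W^{1,n-1}(\Omega,\rn)\cap L^\infty(\Omega,\rn)$ and $a\in\Omega$. For a.e.\ $r<\operatorname{dist}(a,\partial\Omega)$, the trace of $f$ on the boundary of $B=B(a,r)$ equals $f|_{\partial B}$ and belongs to $W^{1,n-1}\cap L^\infty$, and its tangential gradient determines $(\cof Df)\nu$. The degree $\Deg(f,B,\cdot)$ is then defined by
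\begin{equation}\label{Deg}
\int_{\rn}\Deg(f,B,y)\div\ue(y)\dy=\int_{\partial B}\ue(f)\cdot(\cof Df)\nu\,d\haus^{n-1}
\end{equation}
for all $\ue\in C^\infty(\rn,\rn)$ with compactly supported divergence. The \emph{topological image} $\topi(f,B)$ consists of the points at which $\{\Deg(f,B,\cdot)\ne0\}$ has density one. The mapping $f$ satisfies $\INV$ if, for every $a\in\Omega$ and a.e.\ sufficiently small $r>0$,
\begin{equation}\label{inv}
f(x)\in\topi(f,B)\iff x\in B\qquad\text{for a.e. }x\in\Omega .
\end{equation}
The \emph{distributional Jacobian} $\Det Df(\eta)$ is the right-hand side of \eqref{key} for $g=f$ and $\ue(y)=y_1e_1$.

\section{Proof of Theorem \ref{main}: $\INV$ condition}\label{secinv}

\begin{proof}[Proof of the first part of Theorem \ref{main}]\

\underline{Step 1. The inverse}:
By (F1) and (F4), the matrices $\cof Df_m$ are equiintegrable and converge to $\cof Df$ weakly in $L^1(\Omega)$. Put $h_m=f_m^{-1}$. Corollary \ref{bv} and Lemma \ref{small} give
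$$
\sup_m|Dh_m|(E)\le n\sup_m\int_{h_m(E)}|\cof Df_m|\dx\to0\quad\text{as }|E|\to0 .
$$
Thus $h_m\in W^{1,1}(\Omega',\rn)$, and $Dh_m$ is bounded and equiintegrable in $L^1$. As the $h_m$ are uniformly bounded, a subsequence converges weakly in $W^{1,1}(\Omega',\rn)$.

Let $h$ be the limit of any such subsequence. Passing to a further subsequence, we may assume by (F3) that $f_m\to f$ and $h_m\to h$ a.e., and that all $f_m$ have the same orientation $\sigma$. Lemma \ref{inverse} gives \eqref{leftZ}, and in particular \eqref{left}.

\underline{Step 2. The degree}:
Let $m\to\infty$ in \eqref{key} for $g=f_m$, with $\eta$ extended by zero. Dominated convergence on the left and (F2) on the right yield
\begin{equation}\label{limit}
\sigma\int_{\Omega'}\eta(h)\div\ue\dy=-\int_\Omega\ue(f)\cdot\cof Df\,\nabla\eta\dx .
\end{equation}
Fix $a\in\Omega$, and put $R=\operatorname{dist}(a,\partial\Omega)$ and $B_r=B(a,r)$. For $\beta\in C_c^\infty(0,R)$, the function $\eta=\int_0^R\beta(r)\chi_{B_r}\,dr$ belongs to $C_c^\infty(\Omega)$, and $\nabla\eta=-\beta(r)\nu$ on $\partial B_r$. We insert it into \eqref{limit} and use Fubini's theorem. Since $\beta$ is arbitrary,
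$$
\sigma\int_{h^{-1}(B_r)}\div\ue\dy=\int_{\partial B_r}\ue(f)\cdot(\cof Df)\nu\,d\haus^{n-1}\quad\text{for a.e. }r\in(0,R).
$$
One null set of radii serves for all polynomial fields $\ue$ with rational coefficients, and hence, by $C^1$ approximation on compact sets, for all smooth $\ue$. By \eqref{Deg},
\begin{equation}\label{degree}
\Deg(f,B_r,\cdot)=\sigma\chi_{h^{-1}(B_r)}\quad\text{for a.e. }r\in(0,R).
\end{equation}

\underline{Step 3. Conclusion}:
Let $B=B_r$ satisfy \eqref{degree}. By the Lebesgue density theorem, $\topi(f,B)$ and $h^{-1}(B)$ coincide outside a null set $Z$. Using \eqref{leftZ} with this $Z$, we obtain for a.e.\ $x\in\Omega$
$$
f(x)\in\topi(f,B)\iff h(f(x))\in B\iff x\in B .
$$
This is \eqref{inv}.
\end{proof}

\section{Proof of Theorem \ref{main}: invertibility a.e., lower semicontinuity and $\N$ condition}\label{secrest}

From now on \eqref{phi2} holds and all $f_m$ satisfy $\N$.

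\subsection{Invertibility almost everywhere}
By Lemma \ref{small}, the $f_m$ satisfy $\N$ uniformly. So Lemma \ref{inverse} applies to the subsequence from Step 1 with the roles of $f_m$ and $h_m$ exchanged. This gives \eqref{right}.

\subsection{Lower semicontinuity}
The next lemma identifies both the orientation of $f_m$ and the weak limit of $J_{f_m}$.

\begin{lemma}\label{blow}
Let $g\in W^{1,n-1}(\Omega,\rn)\cap L^\infty(\Omega,\rn)$ and $\theta\in L^1(\Omega)$ satisfy
\begin{equation}\label{div}
\int_\Omega\eta\,(\div\ue)(g)\,\theta\dx=-\int_\Omega\ue(g)\cdot\cof Dg\,\nabla\eta\dx
\end{equation}
for all $\eta\in C_c^\infty(\Omega)$ and $\ue\in C^\infty(\rn,\rn)$. Then $\theta=J_g$ a.e.
\end{lemma}

\begin{proof}
Almost every $a\in\Omega$ is a Lebesgue point of $\theta$ and of $\cof Dg$ at which $g$ has approximate differential $F=Dg(a)$. For such $a$, the mappings $g_r(z)=(g(a+rz)-g(a))/r$ converge to $Fz$ in measure on $B(0,1)$ as $r\to0$.

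Fix a nonzero $\eta\ge0$ in $C_c^\infty(B(0,1))$ and let $\ue(y)=(\arctan y_1)e_1$. Both $\ue$ and $\div\ue$ are bounded, and $\div\ue>0$. Testing \eqref{div} with $\eta(\frac{x-a}r)$ and $r\ue(\frac{y-g(a)}r)$ gives
$$
\int\eta\,(\div\ue)(g_r)\,\theta(a+rz)\,dz=-\int\ue(g_r)\cdot\cof Dg(a+rz)\nabla\eta\,dz .
$$
We let $r\to0$ and then integrate by parts:
$$
\theta(a)\int\eta\,(\div\ue)(Fz)\,dz=-\int\ue(Fz)\cdot\cof F\,\nabla\eta\,dz=\det F\int\eta\,(\div\ue)(Fz)\,dz .
$$
The last integral is positive, so $\theta(a)=\det F$.
\end{proof}

We return to the full sequence and denote the orientation of $f_m$ by $\sigma_m$. By \eqref{key} and \eqref{change}, the pair $(f_m,\sigma_mJ_{f_m})$ satisfies \eqref{div}. Since $J_{f_m}>0$ a.e., Lemma \ref{blow} gives $\sigma_m=1$.

By (F1) and (F3), every subsequence has a further subsequence along which $f_m\to f$ a.e.\ and $J_{f_m}\rightharpoonup\theta$ in $L^1(\Omega)$ for some $\theta$. By (F2) the pair $(f,\theta)$ satisfies \eqref{div}, so $\theta=J_f$. Therefore $J_{f_m}\rightharpoonup J_f$ in $L^1(\Omega)$.

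The cofactors converge weakly in $L^1$ by Step 1, and the minors of lower order by (F1) and (F4). Now (F2) gives \eqref{lsc}, and the same inequality for every nonnegative, convex and lower semicontinuous function of the minors. In particular $\int_\Omega\varphi(J_f)<\infty$, so $J_f>0$ a.e.

\subsection{Lusin $\N$ condition}\label{secN}
If $|E|=0$, then $|f(E\cap\Omega_d)|=0$, because $\Omega_d$ is a countable union of sets on which $f$ is Lipschitz. Next, we have just seen that $(f,J_f)$ satisfies \eqref{div}. For $\ue(y)=y_1e_1$ this reads $\Det Df=J_f$. The proof of Theorem \ref{main} is complete.\qed

\medskip
We remark that no volume is created in the topological sense either. Comparing \eqref{div} with \eqref{limit} for the same $\ue$, we see that $|h^{-1}(S)|=\int_SJ_f$ for all Borel sets $S\subset\Omega$. Hence $|\bigcup_k\topi(f,B_k)|=\int_{\bigcup_kB_k}J_f$ for any countable family of balls $B_k$ satisfying \eqref{degree}.

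\subsection{Lower semicontinuity and invertibility for the functional $\G$}
Here the cofactors need not be equiintegrable. For the sign of $J_f$, and only for that, we use a theorem of Hencl and Onninen \cite[Theorem 1.1]{HO}: if $p>\lfloor n/2\rfloor$ and homeomorphisms with a.e.\ positive Jacobians converge weakly in $W^{1,p}(\Omega,\rn)$ to $f$, then $J_f\ge0$ a.e. It plays the same role in \cite{K,CDH}.

\begin{proof}[Proof of Theorem \ref{main2}]
The $\N$ condition holds as in Section \ref{secN}. Since $|\cof F|\le C|F|^{n-1}$, Corollary \ref{bv} shows that $h_m=f_m^{-1}$ is bounded in $BV(\Omega',\rn)$, and it is also bounded in $L^\infty$. So every subsequence has a further subsequence along which $f_m\to f$ a.e., $h_m\to h$ a.e.\ and weakly-$*$ in $BV$, and $J_{f_m}\rightharpoonup\theta$ in $L^1(\Omega)$. Lemmata \ref{small} and \ref{inverse}, used in both directions, give \eqref{left} and \eqref{right}.

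Letting $m\to\infty$ in \eqref{change} for $g=f_m$ and $\psi\in C_c(\Omega)$, we find that $\int_S\theta=|h^{-1}(S)|$ for all Borel sets $S\subset\Omega$. Suppose that $S\subset\Omega_d$, and that $f(x)\in\Omega'$ and $h(f(x))=x$ for all $x\in S$. Then $f|_S$ is one-to-one and $f(S)\subset h^{-1}(S)$. By \eqref{right}, the opposite inclusion holds up to a null set. Hence $\int_S\theta=|f(S)|=\int_S|J_f|$ by \eqref{area}. The conditions on $S$ exclude only a null set, so $\theta=|J_f|=J_f$ a.e.

Thus $J_{f_m}\rightharpoonup J_f$ in $L^1(\Omega)$ along the full sequence. It remains to apply (F2) to the integrand
$$
W(F,t)=|F|^{n-1}+\varphi(t)+t\,|F/t|^{\frac n{n-1}}\quad(t>0),\qquad W(F,t)=\infty\quad(t\le0).
$$
It is lower semicontinuous by \eqref{phi}, and it is convex because its last term is the perspective of a convex function.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP}
L.~Ambrosio, N.~Fusco, and D.~Pallara, {\em Functions of bounded variation and free discontinuity problems}. Oxford University Press, 2000.

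\bibitem{Ball}
J.~M. Ball, ``Convexity conditions and existence theorems in nonlinear elasticity,'' {\em Arch. Ration. Mech. Anal.}, vol.~63, pp.~337--403, 1977.

\bibitem{BHMC}
M.~Barchiesi, D.~Henao, and C.~Mora-Corral, ``Local invertibility in Sobolev spaces with applications to nematic elastomers and magnetoelasticity,'' {\em Arch. Ration. Mech. Anal.}, vol.~224, pp.~743--816, 2017.

\bibitem{BHMR}
M.~Barchiesi, D.~Henao, C.~Mora-Corral, and R.~Rodiac, ``Harmonic dipoles and the relaxation of the neo-Hookean energy in 3D elasticity,'' {\em Arch. Ration. Mech. Anal.}, vol.~247, no.~70, 2023.

\bibitem{BHZ}
O.~Bouchala, S.~Hencl, and Z.~Zhu, ``Weak limits of Sobolev homeomorphisms are one to one,'' arXiv:2409.01260.

\bibitem{CDH}
D.~Campbell, A.~Dole\v zalov\'a, and S.~Hencl, ``Mission $p<n-1$: Possible -- Nonlinear elasticity beyond conventional limits,'' arXiv:2506.07543.

\bibitem{CDL}
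S.~Conti and C.~De~Lellis, ``Some remarks on the theory of elasticity for compressible Neohookean materials,'' {\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, vol.~2, pp.~521--549, 2003.

\bibitem{CHM}
M.~Cs\"ornyei, S.~Hencl, and J.~Mal\'y, ``Homeomorphisms in the Sobolev space $W^{1,n-1}$,'' {\em J. Reine Angew. Math.}, vol.~644, pp.~221--235, 2010.

\bibitem{Dac}
B.~Dacorogna, {\em Direct methods in the calculus of variations}. Springer, second~ed., 2008.

\bibitem{DLG}
C.~De~Lellis and F.~Ghiraldin, ``An extension of the identity $\Det=\det$,'' {\em C. R. Math. Acad. Sci. Paris}, vol.~348, pp.~973--976, 2010.

\bibitem{DHM}
A.~Dole\v zalov\'a, S.~Hencl, and J.~Mal\'y, ``Weak limit of homeomorphisms in $W^{1,n-1}$ and $\INV$ condition,'' {\em Arch. Ration. Mech. Anal.}, vol.~247, no.~80, 2023.

\bibitem{DHMo}
A.~Dole\v zalov\'a, S.~Hencl, and A.~Molchanova, ``Weak limit of homeomorphisms in $W^{1,n-1}$: invertibility and lower semicontinuity of energy,'' {\em ESAIM Control Optim. Calc. Var.}, vol.~30, no.~37, 2024; arXiv:2212.06452.

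\bibitem{Fe}
H.~Federer, {\em Geometric measure theory}. Springer, 1969.

\bibitem{FG}
I.~Fonseca and W.~Gangbo, {\em Degree theory in analysis and applications}. Oxford University Press, 1995.

\bibitem{GMS}
M.~Giaquinta, G.~Modica, and J.~Sou\v cek, ``Cartesian currents, weak diffeomorphisms and existence theorems in nonlinear elasticity,'' {\em Arch. Ration. Mech. Anal.}, vol.~106, pp.~97--159, 1989.

\bibitem{HMC10}
D.~Henao and C.~Mora-Corral, ``Invertibility and weak continuity of the determinant for the modelling of cavitation and fracture in nonlinear elasticity,'' {\em Arch. Ration. Mech. Anal.}, vol.~197, pp.~619--655, 2010.

\bibitem{HMC}
D.~Henao and C.~Mora-Corral, ``Lusin's condition and the distributional determinant for deformations with finite energy,'' {\em Adv. Calc. Var.}, vol.~5, pp.~355--409, 2012.

\bibitem{HO}
S.~Hencl and J.~Onninen, ``Jacobian of weak limits of Sobolev homeomorphisms,'' {\em Adv. Calc. Var.}, vol.~11, pp.~65--73, 2018.

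\bibitem{K}
P.~Kalayanamit, ``Sobolev regularity of the inverse for minimizers of the neo-Hookean energy satisfying condition INV,'' arXiv:2405.12156.

\bibitem{M88}
S.~M\"uller, ``Weak continuity of determinants and nonlinear elasticity,'' {\em C. R. Acad. Sci. Paris S\'er. I Math.}, vol.~307, pp.~501--506, 1988.

\bibitem{M90}
S.~M\"uller, ``$\Det=\det$. A remark on the distributional determinant,'' {\em C. R. Acad. Sci. Paris S\'er. I Math.}, vol.~311, pp.~13--17, 1990.

\bibitem{MQY}
S.~M\"uller, T.~Qi, and B.~S. Yan, ``On a new class of elastic deformations not allowing for cavitation,'' {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, vol.~11, pp.~217--243, 1994.

\bibitem{MS}
S.~M\"uller and S.~Spector, ``An existence theory for nonlinear elasticity that allows for cavitation,'' {\em Arch. Ration. Mech. Anal.}, vol.~131, pp.~1--66, 1995.

\end{thebibliography}

\end{document}
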